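\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\itin}{it}
\DeclareMathOperator{\Pyr}{Pyr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Simple representations of quivers and positivity in $q-1$}
\author{Claude}
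\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Reineke's conjecture that the number of absolutely simple $d$-dimensional modules over a free $\F_q$-algebra is a polynomial in $q-1$ with nonnegative coefficients. More generally, for each quiver with a loop at every vertex, we expand this number positively over strongly connected digraphs. For an arbitrary quiver we prove the same positivity in every indivisible dimension vector, and we prove it in every dimension vector for the numbers of simple and of semisimple representations. Finally, we show that the absolutely simple count can have negative coefficients when the dimension vector is divisible and loops are missing.
\end{abstract}

\maketitle

\section{Introduction}

Simple representations are the building blocks of the representation theory of a quiver, but once two distinct oriented cycles share a vertex there is no reasonable way to list them. They can still be counted over finite fields, and the resulting polynomials are the subject of this paper. We begin with some of their history. The definitions we need are collected in Sections~\ref{sec:comb} and~\ref{sec:prelim}.

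Let $Q$ be a finite quiver with vertex set $I$, and let $d\in\N^I$. The group $\GL_d=\prod_i\GL_{d_i}$ acts on the space $R_d$ of representations of dimension vector $d$. The affine quotient $R_d/\!/\GL_d$ parametrizes semisimple representations, and the simple ones form a smooth open subset \cite{LP}. The classical case is the quiver $L_m$ with one vertex and $m$ loops. Its representations are modules over the free algebra on $m$ generators, that is, $m$-tuples of matrices up to simultaneous conjugation.

Kac \cite{Kac} showed that absolutely indecomposable representations over $\F_q$ are counted by a polynomial in $q$. His conjecture that its coefficients are nonnegative was proved by Hausel, Letellier and Rodriguez-Villegas \cite{HLV}. Reineke \cite{R06} showed that the isomorphism classes of absolutely simple representations of dimension vector $d$ are also counted by a polynomial $a_d(q)\in\Z[q]$. Here negative coefficients do occur: for $L_2$ one has
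\[ a_1=q^2,\qquad a_2=q^5-q^4,\qquad a_3=q^{10}-q^8. \]
Computations suggested that they disappear in the variable
\[ u=q-1, \]
as they would if the moduli space were a disjoint union of tori.

\begin{conjecture}[Reineke; see \cite{R06,R08,MR09}]\label{conj}
The polynomials $a_d$ lie in $\N[u]$.
\end{conjecture}

The basic case of the conjecture is that of $L_m$, and we will consider it for all quivers. By torus localization, Reineke \cite{R09} proved that the coefficient of $u$ counts primitive oriented cycles. Mozgovoy and Reineke \cite{MR09} found a closed formula for the generating series of the $a_d$. It involves an inversion followed by a plethystic logarithm, and both steps introduce signs. They later treated the analogous counts for free groups, including positivity in $u$ for the semisimple count \cite{MR15}. To our knowledge, there has been no general result on the higher coefficients of $a_d$, even for $L_2$.

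Our method comes from the theory of Macdonald polynomials. Iraci and Romero \cite{IR}, building on \cite{Rom,HR}, write certain Delta and Theta operator expressions at $t=1$ as signed sums over compositions, with a factor $h_n[X/(1-q)]$ for each part. They expand these factors so that the terms become sequences of blocks which can be split or joined without changing the weight, and then cancel terms with an involution. The formula of Mozgovoy and Reineke is a signed sum of the same shape. We find two expansions of it to which splitting and joining apply. The first one proves the conjecture for free algebras.

\begin{theorem}\label{thm:loops}
Suppose that every vertex of $Q$ has a loop, and let $Q^-$ be obtained by deleting one loop at each vertex. For $d\neq0$,
\[
a_d=q^{|d|}\sum_{H}\frac1{|\Aut H|}\sum_{w\in\Aut H}\det\big(q-w\mid Z(H)\big),
\]
where $H$ runs over the isomorphism classes of strongly connected $Q^-$-graphs of dimension $d$, and $Z(H)$ is the cycle space of $H$. Every determinant has nonnegative coefficients in $u$, so $a_d\in\N[u]$.
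\end{theorem}

The second expansion needs no loops. It uses objects that we call configurations. Put $\bar a_d=a_d-1$ if $|d|=1$ and $\bar a_d=a_d$ otherwise, which discards the one-dimensional representations in which all arrows act as zero.

\begin{theorem}\label{thm:all}
For every quiver $Q$, each nonempty configuration $P$ has a weight $W(P)\in\N[u]$ such that, for $d\ne0$,
\[
\ell_d(q):=\sum_{k\mid d}\frac1k\,\frac{\bar a_{d/k}(q^k)}{q^k-1}
=\sum_{P^1\cdots P^n\in\Pyr(d)}\frac{W(P^1)\cdots W(P^n)}{n},
\]
where $\Pyr(d)$ is the finite set of pyramids of configurations of total dimension $d$. In particular, $a_d\in\N[u]$ whenever $d$ is indivisible, that is, $\gcd_i d_i=1$.
\end{theorem}

It follows that the positivity holds for all quivers and dimension vectors if we omit the word ``absolutely''.

\begin{theorem}\label{thm:simple}
For every $Q$ and $d$, the number of isomorphism classes of simple representations over $\F_q$ of dimension vector $d$ lies in $\Q_{\ge0}[u]$. The corresponding number for semisimple representations lies in $\N[u]$.
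\end{theorem}

For $a_d$ itself, some hypothesis like those above is necessary. Proposition~\ref{prop:neg} gives infinite families with a negative coefficient, including the quiver $\bullet\rightleftarrows\bullet\rightleftarrows\bullet$ with $d=(2,2,2)$.

\section{Combinatorial definitions}\label{sec:comb}

We write $|d|=\sum_i d_i$ and $d!=\prod_i d_i!$, and we compare dimension vectors coordinatewise. An \emph{$I$-set} of dimension $d$ is a disjoint union $P=\bigsqcup_{i\in I}P_i$ with $|P_i|=d_i$. Bijections between $I$-sets always respect the index $i$. We fix one $I$-set $[d]$ of each dimension. The symbol $\chi(\cdot)$ is $1$ or $0$ according to whether its argument is true or false.

\subsection{Digraphs}

Digraphs are finite and may have loops and multiple edges. They have \emph{points} and \emph{edges}, while $Q$ has vertices and arrows. A nonempty digraph is \emph{strongly connected} if each point can be reached from every other by a directed path. A digraph is \emph{totally cyclic} if no edge joins two different strong components. A set of points is \emph{closed} if no edge leaves it. Every nonempty digraph has a closed strong component.

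\begin{definition}
A \emph{layering} of a digraph is an ordered partition $(B_1,\dots,B_k)$ of its points into nonempty blocks such that every union $B_1\cup\dots\cup B_t$ is closed. Its \emph{sign} is $(-1)^k$.
\end{definition}

\begin{definition}
A \emph{$Q$-graph} on an $I$-set $P$ is a set $H$ of triples $(\alpha,r,s)$, where $\alpha\colon i\to j$ is an arrow, $r\in P_i$ and $s\in P_j$. We regard such a triple as an edge $r\to s$. The group $\Aut H$ consists of the permutations of $P$ that preserve $H$. It acts on the \emph{cycle space} $Z(H)$, the kernel of the map $\mathbb R^H\to\mathbb R^P$ sending $(\alpha,r,s)$ to $s-r$.
\end{definition}

\subsection{Configurations}

Fix a total order on the arrows of $Q$. Suppose that $P$ is an $I$-set in which each $P_i$ is totally ordered. The notation $r<s$ will imply that $r$ and $s$ belong to the same $P_i$. The \emph{slots} at $i$ are the elements of
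\[ N_i(P)=\{(\alpha,s)\mid \alpha\colon i\to j,\ s\in P_j\}, \]
ordered lexicographically. If $P$ has dimension $d$, their number is $n_i(d)=\sum_{\alpha\colon i\to j}d_j$.

\begin{definition}
A \emph{configuration} is such an ordered $I$-set $P$, together with strictly increasing maps $\pi\colon P_i\to N_i(P)$. We write $\pi(r)=(\alpha(r),\sigma(r))$. The \emph{itinerary} of $r$ is the infinite word
\[ \itin(r)=\alpha(r)\,\alpha(\sigma r)\,\alpha(\sigma^2r)\cdots. \]
A point $r$ is \emph{periodic} if $\sigma^kr=r$ for some $k\geq1$.
\end{definition}

Configurations have no nontrivial automorphisms, and we count them up to isomorphism. They exist in dimension $d$ exactly when $d_i\le n_i(d)$ for all $i$, in which case we call $d$ \emph{admissible}. They are a special kind of Wheeler graph \cite{GMS}. When $\sigma$ is bijective, they reduce to the Gessel--Reutenauer encoding of multisets of necklaces \cite{GR}.

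\begin{lemma}\label{lem:it}
If $r<s$, then $\itin(r)\le\itin(s)$ lexicographically. Hence the set $T(r)$ of points with the same itinerary as $r$ is an interval. If $\sigma^kr=r$ with $k\geq1$, then $\sigma\colon T(r)\to T(\sigma r)$ is an increasing bijection and $\sigma^k$ is the identity on $T(r)$.
\end{lemma}

\begin{proof}
If $r<s$, then either $\alpha(r)<\alpha(s)$, or $\alpha(r)=\alpha(s)$ and $\sigma r<\sigma s$. This gives the first claim, and shows that $\sigma\colon T(r)\to T(\sigma r)$ is strictly increasing. The rest follows because a strictly increasing map from a finite chain to itself is the identity.
\end{proof}

\begin{definition}
The digraph $F(P)$ of a configuration has an edge $r\to\sigma r$ for every point $r$, and a \emph{twin edge} $r\to s$ whenever $r<s$ are periodic points with the same itinerary. For $r\in P_i$ and $s\in P$, the \emph{exponent} of $(r,s)$ is
\[
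\eps(r,s)=\#\{\alpha\mid(\alpha,s)\in N_i(P),\ (\alpha,s)>\pi(r)\}-\chi(r<s).
\]
\end{definition}

We write $\eps(X,Y)=\sum_{r\in X,\,s\in Y}\eps(r,s)$. Since $\pi$ is increasing,
\begin{equation}\label{eq:unused}
\eps(r,P)=\#\{\text{slots after $\pi(r)$ that are not in the image of $\pi$}\}.
\end{equation}
A closed subset of $F(P)$ is itself a configuration. Its itineraries, edges and exponents are obtained from those of $P$ by restriction.

\begin{definition}\label{def:W}
For a digraph $F$ on a nonempty set $P$ and any function $\eps\colon P\times P\to\Z$, let
\[
W(F,\eps)=\sum_{H}\ \prod_{(r,s)\in H}\big(q^{\eps(r,s)}-1\big),
\]
where $H$ runs over the subsets of $P\times P$ for which $F\cup H$ is strongly connected. The \emph{weight} of a nonempty configuration is $W(P)=W(F(P),\eps)$.
\end{definition}

Exponents can equal $-1$, so the positivity of $W(P)$ is not visible from this definition. We prove it in Section~\ref{sec:networks}.

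\subsection{Pyramids}

Two nonempty configurations are \emph{compatible} if they have no itinerary in common. In particular, none is compatible with itself.

\begin{definition}
A \emph{heap} is a word $P^1\cdots P^n$ in nonempty configurations, taken up to exchanges of adjacent compatible letters. A \emph{pyramid} is a nonempty heap all of whose representatives end in the same letter. We denote by $\Pyr(d)$ the set of pyramids with $\sum_t\dim P^t=d$.
\end{definition}

We will use Viennot's logarithmic lemma \cite{Vie}, which holds for any such commutation relation: for commuting variables $y_P$,
\begin{equation}\label{eq:viennot}
-\log\sum_{\substack{\{P^1,\dots,P^n\}\\ \text{pairwise compatible}}}(-1)^ny_{P^1}\cdots y_{P^n}
=\sum_{\text{pyramids }P^1\cdots P^n}\frac{y_{P^1}\cdots y_{P^n}}n .
\end{equation}

\begin{example}
Take $Q=L_2$, with arrows $\alpha<\beta$. The two configurations of dimension $1$ are compatible, and have weights $q$ and $1$. In dimension $2$ the slots are $\alpha1<\alpha2<\beta1<\beta2$, and we find
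\[
\begin{array}{c|cccccc}
\pi(1),\pi(2)&\alpha1,\alpha2&\alpha1,\beta1&\alpha1,\beta2&\alpha2,\beta1&\alpha2,\beta2&\beta1,\beta2\\ \hline
W&q^3u&q^2u&0&q^2&0&0
\end{array}
\]
For instance, the first configuration has the twin edge $1\to2$ and all four exponents equal to $1$, and $H$ must contain $(2,1)$. The six weights add up to $q^4$. The other two pyramids in $\Pyr(2)$ repeat a configuration of dimension $1$. Theorem~\ref{thm:all} therefore reads $\ell_2=q^4+(q^2+1)/2$, which gives $a_2=q^5-q^4$.
\end{example}

\section{Quiver preliminaries}\label{sec:prelim}

A representation of $Q$ assigns a finite-dimensional vector space to each vertex and a linear map to each arrow. It is \emph{absolutely simple} if it is simple after extending scalars to the algebraic closure. The Euler form is
\[ \langle e,d\rangle=\sum_ie_id_i-\sum_{\alpha\colon i\to j}e_id_j=\sum_ie_i\big(d_i-n_i(d)\big). \]

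We work in $\Q(q)[[x_i:i\in I]]$ and write $x^d=\prod_ix_i^{d_i}$. For a series $f$ without constant term, put $\Exp(f)=\exp\big(\sum_{k\ge1}f(q^k,x^k)/k\big)$. This operation is injective and turns sums into products. For $A\in\Q(q)$, the plethystic evaluation $h_n[A]$ is the coefficient of $z^n$ in $\Exp(Az)$. We need the following standard identities \cite{Mac}:
\begin{gather*}
h_n[A+B]=\sum_{k=0}^nh_k[A]\,h_{n-k}[B],\qquad
h_n[A]=\frac1{n!}\sum_{w\in S_n}\ \prod_{\text{cycles $c$ of $w$}}A(q^{|c|}),\\
h_n\Big[\frac1{1-q}\Big]=\prod_{k=1}^n\frac1{1-q^k},\qquad
h_n[1+q+\dots+q^N]=\qbinom{N+n}{n}.
\end{gather*}
In this notation,
\begin{equation}\label{eq:A}
A_d:=\frac{|R_d(\F_q)|}{|\GL_d(\F_q)|}=q^{-\langle d,d\rangle}\prod_ih_{d_i}\Big[\frac1{1-q^{-1}}\Big].
\end{equation}

Let $a=\sum_{d\neq0}a_dx^d$. The following result is our starting point. Its first assertion is from \cite{R06}, and its second is the main formula of \cite{MR09} for the trivial stability condition.

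\begin{theorem}[Reineke, Mozgovoy--Reineke]\label{thm:MR}
We have $a_d\in\Z[q]$. The coefficients of $E=\sum_dE_dx^d=\Exp\big(a/(1-q)\big)$ satisfy
\begin{equation}\label{eq:MR}
\sum_{e+f=d}q^{-\langle e,f\rangle}A_eE_f=0\qquad(d\neq0).
\end{equation}
\end{theorem}

Let $b_d$ and $c_d$ count the isomorphism classes of simple and of semisimple representations over $\F_q$ of dimension vector $d$. By Galois descent, simple representations over $\F_q$ correspond to Frobenius orbits of simple representations over $\overline{\F}_q$, and $a_d(q^k)$ counts the fixed points of the $k$th power of Frobenius. This gives the usual identities (see \cite{R06,MR15})
\begin{equation}\label{eq:descent}
\sum_dc_dx^d=\prod_{d\ne0}(1-x^d)^{-b_d}=\Exp(a).
\end{equation}

\section{Preliminary manipulations}

Solving \eqref{eq:MR} recursively from $E_0=1$ gives our first signed sum.

\begin{proposition}\label{prop:signed}
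We have
\[
E_d=\sum_{(d^1,\dots,d^k)}(-1)^k\prod_{t}A_{d^t}\prod_{s<t}q^{-\langle d^t,d^s\rangle},
\]
where the sum is over all sequences of nonzero vectors in $\N^I$ with sum $d$.
\end{proposition}

For quivers without loops it is better to remove the poles at $q=1$ first, as is done in \cite{MR09}. Put $\bar a=a-\sum_ix_i$ and
\[ \overline E=\sum_d\overline E_dx^d=\Exp\Big(\frac{\bar a}{1-q}\Big),\qquad\text{so that}\qquad -\log\overline E=\sum_{d\ne0}\ell_dx^d. \]

\begin{proposition}\label{prop:binom}
If $d$ is not admissible, then $\overline E_d=0$. If $d\neq0$ is admissible, then
\begin{equation}\label{eq:binom}
\overline E_d=-\sum_{\substack{f\le d,\ f\ne d\\ f\text{ admissible}}}\overline E_f\prod_i\qbinom{n_i(d)-f_i}{d_i-f_i}.
\end{equation}
\end{proposition}

\begin{proof}
If $d_i>n_i(d)$, then every representation of dimension vector $d$ has a nonzero vector at $i$ that is killed by all arrows. This vector spans a subrepresentation, so $\bar a_d=0$. The first claim follows, since sums of admissible vectors are admissible.

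Now let $d\ne0$ be admissible. By \eqref{eq:A} and the definition of $\overline E$,
\[
q^{-\langle e,d-e\rangle}A_e=\prod_ih_{e_i}\Big[\frac{q^{n_i(d)-d_i}}{1-q^{-1}}\Big],\qquad
E_{d-e}=\sum_{f+g=d-e}\overline E_f\prod_ih_{g_i}\Big[\frac1{1-q}\Big].
\]
We substitute these in \eqref{eq:MR} and sum over $e+g=d-f$. The coefficient of $\overline E_f$ becomes
\[
\prod_ih_{d_i-f_i}\Big[\frac{1-q^{n_i(d)-d_i+1}}{1-q}\Big]=\prod_i\qbinom{n_i(d)-f_i}{d_i-f_i},
\]
which equals $1$ for $f=d$.
\end{proof}

\section{An involution on layerings}

In both of our expansions, a term will consist of a digraph and one of its layerings, with a weight that does not depend on the layering. A single involution therefore serves for both. Involutions of this kind on ordered set partitions also appear in \cite{BS}. The resulting identity is classical, and underlies the enumeration of strongly connected digraphs \cite{Rob}.

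\begin{definition}
Let $D$ be a nonempty digraph, and fix a closed strong component $C$. In a layering $B=(B_1,\dots,B_k)$, the set $C$ lies in a single block $B_t$. Define $\psi(B)$ as follows.
\begin{enumerate}
\item If $B_t\neq C$, \emph{split} $B_t$ into the two consecutive blocks $C$ and $B_t\setminus C$, in this order.
\item If $B_t=C$ and $t<k$, \emph{join} $B_t$ and $B_{t+1}$ into one block.
\item If $B_k=C$, put $\psi(B)=B$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:inv}
The sum of the signs of the layerings of $D$ is $(-1)^n$ if $D$ is totally cyclic with $n$ strong components, and is $0$ if $D$ is not totally cyclic.
\end{proposition}

\begin{proof}
The claim is clear for the empty digraph, and we use induction. Splitting gives a layering because no edge leaves $C$, and joining always gives a layering. The two operations are inverse to each other and change the sign. So only the layerings with last block $C$ contribute.

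If some edge enters $C$ from outside, there are no such layerings, and $D$ is not totally cyclic. Otherwise they are obtained by appending $C$ to an arbitrary layering of $D\setminus C$, and $D$ is totally cyclic exactly when $D\setminus C$ is.
\end{proof}

\section{Quivers with loops}

In this section every vertex of $Q$ has a loop. Then
\begin{equation}\label{eq:edges}
-\langle e,f\rangle=\sum_{\alpha\colon i\to j\text{ in }Q^-}e_if_j,
\end{equation}
which is the number of possible edges of a $Q^-$-graph from a set of dimension $e$ to a set of dimension $f$.

\begin{definition}
A \emph{decorated graph} on $[d]$ is a pair $(H,w)$, where $H$ is a $Q^-$-graph on $[d]$ and $w\in\Aut H$. Its weight is
\[
\wt(H,w)=q^{|d|}\ \frac{\prod_o(q^{|o|}-1)}{\prod_c(q^{|c|}-1)},
\]
where $o$ and $c$ run over the orbits of $w$ on $H$ and on $[d]$, respectively. We write $H^w$ for the digraph obtained from $H$ by adding all the edges $r\to w(r)$.
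\end{definition}

\begin{proposition}\label{prop:dec}
We have
\[ E_d=\frac1{d!}\sum_{(H,w)}(-1)^{n(H^w)}\wt(H,w), \]
where the sum is over the decorated graphs on $[d]$ with $H^w$ totally cyclic, and $n(H^w)$ is the number of strong components.
\end{proposition}

\begin{proof}
In Proposition~\ref{prop:signed}, expand each factor $h_n[1/(1-q^{-1})]$ of \eqref{eq:A} as a sum over permutations. There are $d!/\prod_td^t!$ ordered partitions $(B_1,\dots,B_k)$ of $[d]$ with $\dim B_t=d^t$. Therefore
\[
d!\,E_d=\sum_{(B_1,\dots,B_k)}\sum_w(-1)^k\,\frac{q^{|d|}}{\prod_c(q^{|c|}-1)}\prod_{s\le t}q^{-\langle d^t,d^s\rangle},
\]
where $w$ runs over the permutations of $[d]$ preserving each block.

Let $X$ be the set of possible edges that go from some $B_t$ to some $B_s$ with $s\le t$. By \eqref{eq:edges}, the last product is $q^{|X|}$. The set $X$ is $w$-stable, and writing $q^{|o|}=1+(q^{|o|}-1)$ for each of its orbits gives
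\[ q^{|X|}=\sum_{\substack{H\subseteq X\\ wH=H}}\ \prod_{o\subseteq H}(q^{|o|}-1). \]
The conditions that $w$ preserves the blocks and that $H\subseteq X$ say exactly that $(B_1,\dots,B_k)$ is a layering of $H^w$. Thus $d!\,E_d$ is the sum of $(-1)^k\wt(H,w)$ over all decorated graphs and all layerings of $H^w$. Now apply Proposition~\ref{prop:inv}.
\end{proof}

Let $K_d=\frac1{d!}\sum\wt(H,w)$, summed over the decorated graphs on $[d]$ for which $H$ itself is strongly connected, and let $K=\sum_{d\neq0}K_dx^d$.

\begin{proposition}\label{prop:K}
We have $E=\Exp(-K)$.
\end{proposition}

\begin{proof}
The weight is multiplicative over the components of $H^w$. By Proposition~\ref{prop:dec} and the exponential formula, the coefficient of $x^d$ in $-\log E$ is
\begin{equation}\label{eq:logE}
\frac1{d!}\sum_{H^w\text{ strongly connected}}\wt(H,w).
\end{equation}
The union of the closed strong components of $H$ is $w$-stable, so it is closed in $H^w$. It follows that $H^w$ is strongly connected exactly when $H$ is totally cyclic and $w$ permutes its components cyclically.

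Suppose that there are $k$ components, and put $f=d/k$. There are $k\cdot f!$ bijections $\iota$ from $[f]$ onto one of the components. A triple $(H,w,\iota)$ is equivalent to the following data, which can be chosen independently:
\begin{itemize}
\item the decorated graph $(H_0,w_0)=(\iota^{-1}H,\iota^{-1}w^k\iota)$ on $[f]$, with $H_0$ strongly connected;
\item the bijection $[f]\times\{0,\dots,k-1\}\to[d]$ given by $(r,t)\mapsto w^t\iota(r)$.
\end{itemize}
There are $d!$ choices for the second item. Orbits of $w$ correspond to orbits of $w_0$ and are $k$ times as long, so $\wt(H,w)$ is obtained from $\wt(H_0,w_0)$ by replacing $q$ with $q^k$. Hence \eqref{eq:logE} equals $\sum_{k\mid d}K_{d/k}(q^k)/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
By Proposition~\ref{prop:K} and the injectivity of $\Exp$, we have $a_d=(q-1)K_d$. For a strongly connected $H$ on $[d]$, the sequence
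\[ 0\to Z(H)\to\mathbb R^H\to\mathbb R^{[d]}\to\mathbb R\to0 \]
is exact and $\Aut H$-equivariant, with trivial action on the last term. Taking characteristic polynomials gives
\[ (q-1)\wt(H,w)=q^{|d|}\det\big(q-w\mid Z(H)\big). \]
Each isomorphism class contains $d!/|\Aut H|$ graphs on $[d]$, and the formula follows.

Since $w$ is a real linear map of finite order, the determinant is a product of factors of the forms
\[ q-1=u,\qquad q+1=u+2,\qquad q^2-2q\cos\theta+1=u^2+(2-2\cos\theta)(u+1). \]
All of these have nonnegative coefficients. The coefficients of $a_d$ are integers by Theorem~\ref{thm:MR}.
\end{proof}

\begin{example}
For $Q=L_2$, the $Q^-$-graphs are digraphs without multiple edges. Take $d=3$. Summing over the loops of $H$ gives a factor $q^3$, and five loopless strongly connected digraphs remain. The directed triangle contributes $u$, and adding one or two reversed edges to it gives $u^2$ and $u^3$. Two $2$-cycles with a common point contribute $(u^2+q^2-1)/2=qu$. The complete digraph contributes $u^2(q^2+q+1)$. The total is $q^4-q^2$, so $a_3=q^3\cdot q^3(q^4-q^2)=q^{10}-q^8$.
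\end{example}

\section{A bijection to binary words}

From now on $Q$ is arbitrary. To apply the involution, we need to interpret the product of $q$-binomial coefficients in \eqref{eq:binom} as the number of ways of adding a block to a configuration.

\begin{definition}
An \emph{extension} of a configuration $S$ is a configuration $P$ that contains $S$ as a closed subset of $F(P)$. We count extensions up to isomorphisms fixing $S$, and call the points of $P\setminus S$ \emph{new}.
\end{definition}

\begin{proposition}\label{prop:ext}
Let $S$ be a configuration of dimension $f$, and let $d\geq f$ be admissible. Summing over the extensions $P$ of $S$ of dimension $d$, we have
\[ \sum_Pq^{\eps(P\setminus S,\,P)}=\prod_i\qbinom{n_i(d)-f_i}{d_i-f_i}. \]
\end{proposition}

\begin{proof}
Put $e=d-f$, and call a slot \emph{available} if it is not in $\pi(S)$. Given an extension, list the available slots at $i$ in increasing order, writing $1$ for those used by new points and $0$ for the others. This gives a word $v_i$ of length $n_i(d)-f_i$ with $e_i$ ones. By \eqref{eq:unused}, the total number of inversions of these words is $\eps(P\setminus S,P)$. So it suffices to show that every tuple $(v_i)$ of such words comes from exactly one extension. Fix a tuple, and let $g_i(t)$ be the number of ones among the last $t$ letters of $v_i$.

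\smallskip
\emph{Step 1: a fixed point equation.} An \emph{interleaving} is a function $\theta$ on $S$ which restricts to a weakly decreasing map $S_i\to\{0,\dots,e_i\}$ for each $i$. It specifies a way of inserting $e_i$ new points in each chain $S_i$, with $\theta(s)$ of them after $s$. It thus determines the ordered sets $P_i$ and $N_i(P)$. Mark the available slots that correspond to the ones of $v_i$. The map $\pi$ must send the new points of $P_i$ increasingly onto the marked slots.

For $s\in S_i$, the number of available slots after $\pi(s)$ is $\kappa(s)+\theta(\sigma s)$, where
\[ \kappa(s)=\eps(s,S)+\sum_{\substack{\alpha\colon i\to j\\ \alpha>\alpha(s)}}e_j \]
does not depend on $\theta$. So the number of marked slots after $\pi(s)$ is
\[ (\Gamma\theta)(s):=g_i\big(\kappa(s)+\theta(\sigma s)\big). \]
This description shows that $\Gamma\theta$ is again an interleaving, and that $\pi$ is increasing on every $P_i$ exactly when $\Gamma\theta=\theta$.

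The map $\Gamma$ preserves the pointwise order. Hence the iterates $\Gamma^n(0)$ increase to a fixed point $\theta_0$, and $\theta_0\le\theta$ for every interleaving with $\Gamma\theta\le\theta$. Each fixed point gives a configuration $P$ with $\sigma(S)\subseteq S$. It is an extension exactly when no twin edge leaves $S$. We show that this happens for $\theta_0$ and for no other fixed point.

\smallskip
\emph{Step 2: if $\theta\ne\theta_0$ is a fixed point, then a twin edge leaves $S$.} Put $\delta=\theta-\theta_0\geq0$. Since $g_i$ increases by at most one at each step, $\delta(s)\le\delta(\sigma s)$ for all $s$. So $\delta$ is a positive constant on some cycle $Y\subseteq S$ of $\sigma$.

We work in the configuration given by $\theta$. For $s\in Y$, let $\nu(s)$ be the first new point after $s$, which exists because $\theta(s)>0$. The equality $\delta(s)=\delta(\sigma s)>0$ forces the letter of $v_i$ in position $\kappa(s)+\theta(\sigma s)$ from the end to be $1$. In other words, the first available slot after $\pi(s)$ is marked, so it is $\pi(\nu(s))$. The slot $(\alpha(s),\nu(\sigma s))$ is also available and comes after $\pi(s)$. Therefore every $r$ with $s<r\le\nu(s)$ satisfies
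\[ (\alpha(s),\sigma s)<\pi(r)\le(\alpha(s),\nu(\sigma s)). \]
This means that $\alpha(r)=\alpha(s)$ and $\sigma s<\sigma r\le\nu(\sigma s)$. Iterating, we find $\itin(\nu(s))=\itin(s)$. By Lemma~\ref{lem:it} the point $\nu(s)$ is periodic, so $s\to\nu(s)$ is a twin edge.

\smallskip
\emph{Step 3: if a twin edge leaves $S$ for the fixed point $\theta$, then $\theta\ne\theta_0$.} Write $r^+$ for the point immediately after $r$. By Lemma~\ref{lem:it}, there is a periodic $r\in S$ such that $r^+$ is new and has the same itinerary. Let $Y$ be the cycle of $r$, and let $s=\sigma^tr\in Y$. The same lemma gives $s^+=\sigma^t(r^+)$. This point is new, because a power of $\sigma$ takes it back to $r^+\notin S$.

Exchanging $s$ and $s^+$ for all $s\in Y$ gives an interleaving $\theta'$, equal to $\theta-1$ on $Y$ and to $\theta$ elsewhere. For $s\in Y$, the slot immediately after $\pi(s)$ in the configuration of $\theta$ is $(\alpha(s),(\sigma s)^+)=\pi(s^+)$, which is marked. Hence $(\Gamma\theta')(s)=\theta(s)-1=\theta'(s)$. Outside $Y$ we have $\Gamma\theta'\le\Gamma\theta=\theta'$. So $\Gamma\theta'\le\theta'$, and Step 1 gives $\theta_0\le\theta'$. In particular $\theta_0\neq\theta$.
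\end{proof}

\begin{proposition}\label{prop:trivialheaps}
We have
\[
\overline E=\sum_{\substack{\{P^1,\dots,P^n\}\\ \text{pairwise compatible}}}(-1)^n\prod_{t=1}^nW(P^t)\,x^{\dim P^t}.
\]
\end{proposition}

\begin{proof}
We first claim that
\[
\overline E_d=\sum_{P}\ \sum_{(B_1,\dots,B_k)}(-1)^k\prod_{t=1}^kq^{\eps(B_t,\,B_1\cup\dots\cup B_t)},
\]
where $P$ runs over the configurations of dimension $d$, and $(B_1,\dots,B_k)$ over the layerings of $F(P)$. Both sides are $1$ for $d=0$, and both vanish if $d$ is not admissible. Otherwise, group the terms according to the layered configuration $S=P\setminus B_k$. By Proposition~\ref{prop:ext}, the right side satisfies the recursion \eqref{eq:binom}, which proves the claim.

Next, write $q^{\eps(r,s)}=1+(q^{\eps(r,s)}-1)$ for each pair $(r,s)$ in the product, and expand. We obtain the sum of
\[ (-1)^k\prod_{(r,s)\in H}\big(q^{\eps(r,s)}-1\big) \]
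over all $P$, all $H\subseteq P\times P$, and all layerings of $F(P)\cup H$. By Proposition~\ref{prop:inv}, only the pairs $(P,H)$ with $F(P)\cup H$ totally cyclic remain, with sign $(-1)^n$ if there are $n$ components.

The components $P^1,\dots,P^n$ are closed, so they are configurations. If two of them contained points with the same itinerary, applying a large power of $\sigma$ would give two such points that are periodic. These would be joined by a twin edge. So the components are pairwise compatible.

Conversely, let $P^1,\dots,P^n$ be pairwise compatible. By Lemma~\ref{lem:it}, a configuration on their disjoint union which induces the given ones must order points of different pieces by their itineraries. Together with the orders on the pieces, this rule does define a total order at each vertex. The map $\pi$ is increasing for it: if $\itin(r)<\itin(s)$, then either $\alpha(r)<\alpha(s)$, or $\alpha(r)=\alpha(s)$ and $\itin(\sigma r)<\itin(\sigma s)$. No edge of $F(P)$ joins different pieces. Thus the pieces determine $P$ uniquely, and the sum over $H$ factors as $\prod_tW(P^t)$.
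\end{proof}

\section{Positivity of the weights}\label{sec:networks}

It remains to cancel the negative terms $-\chi(r<s)$ in the exponents. We do so by a recursion which adds edges to $F(P)$, and for this we need a larger family of objects.

\begin{definition}
Let $P$ be a nonempty $I$-set with each $P_i$ totally ordered. A \emph{network} on $P$ consists of a digraph $F$ on $P$, each edge of which is \emph{active} or \emph{idle}, and a finite multiset of \emph{options}. An option is a pair $(r,J)$, where $r\in P$ and $J$ is a nonempty final segment of some $P_j$. We require the following.
\begin{itemize}
\item[(N1)] Every point is the tail of an edge.
\item[(N2)] The head of every idle edge is also the head of an active edge that lies on a directed cycle of $F$.
\end{itemize}
The exponents of the network are
\[
\eps(r,t)=\#\{\text{options }(r,J)\text{ with }t\in J\}+\#\{\text{active edges }r\to s\text{ with }s<t\}-\chi(r<t),
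\]
and its weight is $W(F,\eps)$.
\end{definition}

A nonempty configuration gives a network on $F(P)$ with the same exponents. The edges $r\to\sigma r$ are active and the twin edges are idle. Each $r\in P_i$ has an option $(r,P_j)$ for every arrow $\alpha\colon i\to j$ with $\alpha>\alpha(r)$ and $P_j\neq\varnothing$. Condition (N2) holds because the head of a twin edge is periodic.

\begin{proposition}\label{prop:pos}
The weight of every network lies in $\N[u]$.
\end{proposition}

\begin{proof}
Give an option $(r,J)$ the size $2|J|$, and give an active edge $r\to s$ the size $1+2\#\{t\mid t>s\}$. We use induction on the total size. Let $C$ be a closed strong component of $F$. Below, options with an empty segment are discarded.

\smallskip
\emph{Case 1: there is an option $(r,J)$.} Let $s=\min J$, and let $\eps'$ be obtained from $\eps$ by lowering $\eps(r,s)$ by one. The identity $q^n-1=(q^{n-1}-1)+u\big(1+(q^{n-1}-1)\big)$, applied to the factor of $(r,s)$ in Definition~\ref{def:W}, gives
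\[ W(F,\eps)=W(F,\eps')+u\,W\big(F\cup\{r\to s\},\eps'\big). \]
The first weight on the right is that of the network in which $J$ is replaced by $J\setminus\{s\}$. The second is that of the network in which the option is replaced by an active edge $r\to s$. Both networks have smaller size.

\smallskip
\emph{Case 2: some $s\in C$ is the head of two active edges with tails in $C$.} Make one of them, say $r\to s$, idle, and add the option $(r,\{t\mid t>s\})$. The other edge lies on a directed cycle, so (N2) still holds. Neither $F$ nor $\eps$ has changed, and the size has decreased by one.

\smallskip
\emph{Case 3: neither case applies.} By (N1) and the choice of $C$, every $s\in C$ is the head of an edge with tail in $C$. By (N2) this edge can be taken to be active, since a cycle through $s$ stays in $C$. Thus the active edges with tails in $C$ have each point of $C$ as a head exactly once, and have no other heads. As there are no options, for every $t\in P$ we get
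\[ \eps(C,t)=\#\{s\in C\mid s<t\}-\#\{r\in C\mid r<t\}=0. \]

If $C=P$, every $H$ contributes in Definition~\ref{def:W}, so the weight is $q^{\eps(P,P)}=1$.

If $C\neq P$, fix the part of $H$ outside $C\times(P\setminus C)$. Since $C$ is strongly connected in $F$, whether $F\cup H$ is strongly connected depends only on the set $Y$ of heads of the remaining edges of $H$. Since $C$ is closed, $Y$ must be nonempty. The choices of these remaining edges with a given $Y$ contribute the factor $\prod_{t\in Y}(q^{\eps(C,t)}-1)=0$. So the weight is $0$.
\end{proof}

The proof is also a subtraction-free rule for $W(P)$. Each branch of the recursion that ends in a strongly connected digraph contributes $u^n$, where $n$ is the number of edges added along it.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Apply \eqref{eq:viennot} to Proposition~\ref{prop:trivialheaps}, with $y_P=W(P)x^{\dim P}$. Since $-\log\overline E=\sum_d\ell_dx^d$, this gives the formula. By Proposition~\ref{prop:pos}, $W(P)\in\N[u]$, and so $\ell_d\in\Q_{\geq0}[u]$. If $d$ is indivisible, then $\bar a_d=u\,\ell_d$, and this polynomial has integer coefficients by Theorem~\ref{thm:MR}.
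\end{proof}

\begin{example}
Take $\bullet\rightleftarrows\bullet\rightleftarrows\bullet$ with $d=(1,2,1)$. Call the left point $s$, the middle points $r<r'$, and the right point $t$. Of the two arrows leaving the middle vertex, let the left one be smaller. Then $\sigma r=s$ and $\sigma r'=t$, and the only option is $(r,\{t\})$.

Suppose that $\sigma s=\sigma t=r$. Discarding the option leaves the closed component $\{r,s\}$ and gives $0$. Using it adds the edge $r\to t$. Now $r$ is the head of two active edges from the closed component $\{r,s,t\}$, so Case 2 creates an option with segment $\{r'\}$. This option must be used as well, and $W=u^2$.

If $\sigma s=r'$ and $\sigma t=r$, then $\sigma$ is a $4$-cycle and $W=1+u$. The two configurations with $\sigma t=r'$ have weight $0$, and $\Pyr(d)$ contains no longer pyramids. Hence $a_d=u+u^2+u^3$.
\end{example}

\section{Applications to simple and semisimple representations}

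We now deduce Theorem~\ref{thm:simple} from the positivity of $\ell=\sum_d\ell_dx^d$. The passage to the semisimple count through necklace polynomials follows the argument for free groups in \cite{MR15}.

Let $\mu$ be the M\"obius function, and let $*$ denote Dirichlet convolution. Let $\mathcal M$ be the set of functions $g\colon\Z_{>0}\to\Q[q]$ such that $\mu*g$ takes its values in $\Q_{\ge0}[u]$. Every such $g$ itself takes its values in $\Q_{\ge0}[u]$. The set $\mathcal M$ contains the nonnegative rational constants and is closed under sums. It is also closed under pointwise products, because
\[ \big(\mu*(gh)\big)(n)=\sum_{\lcm(j,k)=n}(\mu*g)(j)\,(\mu*h)(k). \]

\begin{lemma}\label{lem:arith}
Let $\gamma(k)=q^k-1$ and $\phi=\mu*\gamma$. For every $f\in\Q_{\geq0}[u]$, the function $k\mapsto\phi(k)f(q^k)$ lies in $\mathcal M$.
\end{lemma}

\begin{proof}
It is enough to prove that $\phi\in\mathcal M$. Indeed, then $\phi$ takes its values in $\Q_{\geq0}[u]$, so $\gamma\in\mathcal M$, and $f(q^k)$ is a polynomial in $\gamma(k)$ with nonnegative coefficients.

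The polynomial $(\mu*\phi)(n)$ vanishes at $u=0$, and for $j\geq1$ its coefficient of $u^j$ is
\begin{equation}\label{eq:coef}
\sum_{t\mid n}(\mu*\mu)(t)\binom{n/t}{j}.
\end{equation}
The function $D_j(n)=\sum_{t\mid n}(\mu*\mu)(t)(n/t)^j$ is multiplicative. At prime powers, $D_j(p)=p^j-2$ and $D_j(p^k)=p^{j(k-2)}(p^j-1)^2$ for $k\geq2$. Hence $D_2\geq D_1\geq0$. This settles $j=1$ and $j=2$, where \eqref{eq:coef} equals $D_1(n)$ and $(D_2(n)-D_1(n))/2$.

For $j\geq3$ we have $\binom{n/t}j\le t^{-3}\binom nj$, while $\sum_{t\geq2}|(\mu*\mu)(t)|\,t^{-3}\le\zeta(3)^2-1<1$. So the term $t=1$ dominates the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Since $\sum_{k\mid n}\phi(k)=q^n-1$, the definition of $\ell$ gives
\[
\Lambda(q,x):=\log\Exp(\bar a)=\sum_{k\geq1}\frac{\phi(k)}k\,\ell(q^k,x^k).
\]
By Theorem~\ref{thm:all} and Lemma~\ref{lem:arith}, the coefficients of $\Lambda$ lie in $\Q_{\geq0}[u]$. The same then holds for $\sum_dc_dx^d=\exp(\Lambda)/\prod_i(1-x_i)$. Since $\Exp$ preserves series with coefficients in $\Z[q]$, we get $c_d\in\N[u]$.

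Taking logarithms in \eqref{eq:descent} and applying M\"obius inversion, we also find
\[
\sum_{d\neq 0}b_dx^d-\sum_ix_i=\sum_{j\geq1}\frac{\mu(j)}j\Lambda(q,x^j)
=\sum_{n\geq1}\sum_{d\ne0}\frac{x^{nd}}n\sum_{k\mid n}\mu(n/k)\,\phi(k)\,\ell_d(q^k).
\]
The innermost sum lies in $\Q_{\geq0}[u]$ by Lemma~\ref{lem:arith}.
\end{proof}

\section{Special cases}

\subsection{The linear coefficient}

At $u=0$, the weight $W(P)$ is $1$ if $F(P)$ is strongly connected and $0$ otherwise. In the first case all points are periodic. The edges $r\to\sigma r$ preserve the position of a point within its interval $T(r)$, while twin edges increase it, so there are no twin edges. Thus $P$ is a primitive oriented cycle of $Q$, with its rotations ordered lexicographically. Distinct cycles are compatible, so the pyramids that contribute are powers of a single cycle. By Theorem~\ref{thm:all} and induction on $d$, the value of $\bar a_d/(q-1)$ at $q=1$ is the number of primitive cycles of dimension vector $d$, up to rotation. This agrees with Reineke's theorem \cite{R09}.

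\subsection{Divisible dimension vectors}

For $J\subseteq I$, let $J^-$ be the set of tails of the arrows with head in $J$, and put $\delta_J(d)=\sum_{j\in J}d_j-\sum_{i\in J^-}d_i$. If every vertex has a loop, then $\delta_J\le0$.

\begin{proposition}\label{prop:neg}
Let $d$ be indivisible, with $|d|>1$ and $\delta_J(d)>0$ for some $J$. Suppose that $a_d\neq0$, and let $cu^{k+1}$ be its lowest term. For every prime $p$ with $p\,\delta_J(d)>k$, the lowest term of $a_{pd}$ is $-c\,p^{k-1}u^{k+1}$. In particular, $a_{pd}\notin\N[u]$.
\end{proposition}

\begin{proof}
In a configuration $P$ of dimension $f$, at least $\delta_J(f)$ points lie outside the image of $\sigma$. These points are not periodic, so no edge of $F(P)$ ends in them. In Definition~\ref{def:W}, each of them must therefore be the head of an edge of $H$, and every such edge contributes a factor vanishing at $u=0$. So $W(P)$ vanishes to order at least $\delta_J(f)$. As $\delta_J$ is linear, Theorem~\ref{thm:all} shows that $\ell_{pd}$ vanishes to order at least $p\,\delta_J(d)>k$.

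On the other hand, $\ell_d=a_d/u$ has lowest term $cu^k$, with $c>0$ by Theorem~\ref{thm:all}. The claim follows from $a_{pd}=u\big(\ell_{pd}(q)-\ell_d(q^p)/p\big)$.
\end{proof}

\begin{example}
For $\bullet\rightleftarrows\bullet\rightleftarrows\bullet$ we have $a_{(1,1,1)}=u^2$. Taking for $J$ the two end vertices, we see that $a_{(p,p,p)}$ has lowest term $-u^2$ for every prime $p$. This can be checked independently. In a simple representation of dimension vector $(p,p,p)$ all four maps are invertible, so we are counting absolutely irreducible representations of the free group of rank $2$. These are counted in \cite{MR15}, and for $p=2$ the answer is $u^2(q^3-q^2-1)$.
\end{example}

\begin{example}
Suppose that $Q$ is connected, has at least two vertices, and has at least two arrows in each direction between any two distinct adjacent vertices. If $j$ has no loop and $i$ is adjacent to $j$, take $d_i=1$, $d_j=2$, and all other coordinates zero. Two arrows $i\to j$ can give a basis of the space at $j$, and two arrows $j\to i$ its dual basis, so $a_d\ne0$. Also $\delta_{\{j\}}(d)=1$. For such quivers, therefore, all the $a_d$ lie in $\N[u]$ if and only if every vertex has a loop.
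\end{example}

\section{Concluding remarks}

The negative coefficients in Proposition~\ref{prop:neg} come from a failure of Hall's condition $\delta_J(d)\le0$. We do not know whether this is the only source of them.

\begin{question}
Suppose that $d$ is divisible and that $\delta_J(d)\le0$ for all $J\subseteq I$. Does $a_d$ lie in $\N[u]$?
\end{question}

Our arguments are enumerative, and they do not decompose the moduli spaces into tori. The recursion of Section~\ref{sec:networks} does resemble an elimination procedure in which a matrix entry is either zero or invertible. It would be interesting to turn it into a geometric decomposition, at least for indivisible dimension vectors.

\begin{thebibliography}{99}

\bibitem{BS} C. Benedetti and B. E. Sagan, \emph{Antipodes and involutions}, J. Combin. Theory Ser. A \textbf{148} (2017), 275--315.

\bibitem{GMS} T. Gagie, G. Manzini and J. Sir\'en, \emph{Wheeler graphs: a framework for BWT-based data structures}, Theoret. Comput. Sci. \textbf{698} (2017), 67--78.

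\bibitem{GR} I. M. Gessel and C. Reutenauer, \emph{Counting permutations with given cycle structure and descent set}, J. Combin. Theory Ser. A \textbf{64} (1993), 189--215.

\bibitem{HLV} T. Hausel, E. Letellier and F. Rodriguez-Villegas, \emph{Positivity for Kac polynomials and DT-invariants of quivers}, Ann. of Math. (2) \textbf{177} (2013), 1147--1168.

\bibitem{HR} A. Hicks and M. Romero, \emph{Delta operators at $q=1$ and polyominoes}, S\'em. Lothar. Combin. \textbf{80B} (2018).

\bibitem{IR} A. Iraci and M. Romero, \emph{Delta and Theta operator expansions}, arXiv:2203.10342 (2022).

\bibitem{Kac} V. G. Kac, \emph{Root systems, representations of quivers and invariant theory}, in: Invariant Theory, Lecture Notes in Math. \textbf{996}, Springer, 1983, 74--108.

\bibitem{LP} L. Le Bruyn and C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. \textbf{317} (1990), 585--598.

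\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MR09} S. Mozgovoy and M. Reineke, \emph{On the number of stable quiver representations over finite fields}, J. Pure Appl. Algebra \textbf{213} (2009), 430--439.

\bibitem{MR15} S. Mozgovoy and M. Reineke, \emph{Arithmetic of character varieties of free groups}, Internat. J. Math. \textbf{26} (2015), 1550100.

\bibitem{R06} M. Reineke, \emph{Counting rational points of quiver moduli}, Int. Math. Res. Not. (2006), Art. ID 70456.

\bibitem{R08} M. Reineke, \emph{Moduli of representations of quivers}, in: Trends in Representation Theory of Algebras and Related Topics, Eur. Math. Soc., 2008, 589--637.

\bibitem{R09} M. Reineke, \emph{Localization in quiver moduli}, J. Reine Angew. Math. \textbf{631} (2009), 59--83.

\bibitem{Rob} R. W. Robinson, \emph{Counting labeled acyclic digraphs}, in: New Directions in the Theory of Graphs, Academic Press, 1973, 239--273.

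\bibitem{Rom} M. Romero, \emph{The Delta Conjecture at $q=1$}, arXiv:1609.04865 (2016).

\bibitem{Vie} G. X. Viennot, \emph{Heaps of pieces, I: basic definitions and combinatorial lemmas}, in: Combinatoire \'enum\'erative, Lecture Notes in Math. \textbf{1234}, Springer, 1986, 321--350.

\end{thebibliography}

\end{document}
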